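# Brownian-tree bounds for all Malliavin derivatives of the nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzgun and Nualart expressed the moments of the iterated Malliavin derivatives of the parabolic Anderson model through pinned Brownian motions, and bounded them by a product of heat kernels. We extend their bound to nonlinear diffusion and drift coefficients. The result holds for every order, every dimension, every nonnegative spatial covariance satisfying Dalang's condition, and measure-valued initial data. The pinned path is replaced by a sum over pinned Brownian trees. For space-time white noise we prove a matching lower bound at every order. We also prove that the product bound fails for nonlinear equations, as Balan and Salins expected. In the linear case we determine how the optimal constant grows with the order.

## 1. Setting and earlier results

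Fix $T>0$ and let $u$ be the mild solution of
$$\partial_tu=\tfrac12\Delta u+b(u)+\sigma(u)\dot W\quad\text{on }(0,T]\times\mathbb R^d,\qquad u(0,\cdot)=u_0. \tag{1.1}$$
The Gaussian noise is white in time, with filtration $(\mathcal F_t)$. Its spatial covariance $\Lambda$ is a nonzero, nonnegative, nonnegative-definite tempered measure. Its spectral measure $\mu$ satisfies Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. The initial datum is a signed measure with $\int e^{-\eta|x|^2}|u_0|(dx)<\infty$ for all $\eta>0$.

Let $p_t$ be the heat kernel and $\|\cdot\|_k$ the $L^k(\Omega)$ norm. Put
$$\kappa(a)=\int p_{2a}\,d\Lambda=(2\pi)^{-d}\int e^{-a|\xi|^2}\mu(d\xi),\qquad h(t)=\int_0^t\kappa(a)\,da,$$
$$J(t,x)=|\sigma(0)|+|b(0)|+(p_t*|u_0|)(x).$$
Dalang's condition says that $h$ is finite.

We differentiate $u(t,x)$ at points $\zeta_i=(r_i,z_i)$, called *pins*, with $0<r_1<\dots<r_N<t\le T$. Set
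$$P=p_{t-r_N}(x-z_N)\prod_{i<N}p_{r_{i+1}-r_i}(z_{i+1}-z_i).$$
For $\sigma(u)=u$ and $b=0$, Kuzgun and Nualart [1] proved a Feynman–Kac formula for the integer moments of $D^N_\zeta u(t,x)$. They deduced the *product bound*
$$\|D^N_\zeta u(t,x)\|_k\le C\,J(\zeta_1)\,P, \tag{1.2}$$
and noted that general $\sigma$ was open already for $N=2$. Bounds of this type for the linear equation with time-coloured noise are in [2].

For nonlinear equations, the best pointwise results I know are the following.

* The case $N=1$ is treated in [3] and, for general covariances, in [4].
* For $N=2$, space-time white noise in $d=1$, $u_0=1$ and $b=0$, an upper bound is given in [5, Proposition 4.1].
* In the same setting but with drift, Balan and Salins [6] proved
$$\|D^2_\zeta u(t,x)\|_k\le C\big(1+(r_2-r_1)^{-1/2}\big)\,p_{8T}(z_1-z_2)\sum_{i=1}^2p_{t-r_i}(x-z_i).$$
They state that they do not believe (1.2) holds in the nonlinear setting.

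For $N\ge3$ there are bounds on the Hilbert norm of $D^Nu$ (see e.g. [7]), which do not describe its dependence on the pins.

## 2. Results

Throughout we assume:

**(H)** $\sigma,b\in C^N(\mathbb R)$ have bounded derivatives of orders $1,\dots,N$. If $u_0$ is a bounded function, the derivatives of order at least 2 may grow polynomially.

**Case (W)** means $d=1$, $\Lambda=\delta_0$ and $b=0$.

As usual, $D^N_\zeta u$ denotes the solution of the differentiated mild equation, (3.7) below. Section 6 proves that it is the kernel of the Malliavin derivative. Constants never depend on the pins or on $(t,x)$. We write
$$w(r,s,t)=\frac{(s-r)(t-s)}{t-r}$$
for the variance of a Brownian bridge.

### Brownian trees

Let $\emptyset\ne A\subset\{1,\dots,N\}$, $m=\max A$ and $t>r_m$. A *tree on $A$* is a rooted tree $\tau$ whose vertices are:

* a root with exactly one child;
* the pins $i\in A$;
* $n(\tau)\ge0$ unlabelled *free* vertices, each with at least two children.

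All leaves are pins, so $n(\tau)<|A|$ and there are finitely many trees.

Place the root at $(t,x)$, pin $i$ at $\zeta_i$, and each free vertex $v$ at $(s_v,y_v)$. Call $\mathbf s=(s_v)$ *admissible* if time strictly decreases from parent to child. Write $\Delta s>0$ and $\Delta y$ for the increments along an edge. For admissible $\mathbf s$, define
$$\rho=\int\prod_{\rm edges}p_{\Delta s}(\Delta y)\prod_vdy_v,\qquad S=\min_{(y_v)}\sum_{\rm edges}\frac{|\Delta y|^2}{2\Delta s},\qquad \mathcal E=S-\frac{|x-z_m|^2}{2(t-r_m)}.$$
Thus $\rho$ is the joint density of the positions of the pins for Brownian motion run along $\tau$ from $x$. It equals $\rho^\circ e^{-S}$, where $\rho^\circ$ depends only on the tree and the times. Cauchy–Schwarz along the path from the root to $m$ gives $\mathcal E\ge0$.

For a free vertex $v$, let $s_v^+$ be the time of its parent and $r_v$ the latest time of a pin descending from $v$. For $q\ge0$ define
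$$\Phi^q_A(t,x)^2=\sum_\tau\ \prod_{i\text{ leaf}}J(\zeta_i)^2\int_{\rm admissible}\rho^2\,(1+\mathcal E)^{2q\,n(\tau)}\prod_v\kappa\big(w(r_v,s_v,s_v^+)\big)\,ds_v. \tag{2.1}$$
When $n(\tau)=0$, the integral means $\rho^2$ if the times are admissible and $0$ otherwise. We drop the subscript when $A=\{1,\dots,N\}$.

The chain, root $\to N\to\dots\to1$, contributes exactly $(J(\zeta_1)P)^2$.

**Theorem 1 (upper bound).** For every $N\ge1$ and every real $k\ge2$,
$$\|D^N_\zeta u(t,x)\|_k\le C\,\Phi^d(t,x).$$
In case (W), $\Phi^d$ can be replaced by $\Phi^0$. If $\sigma$ and $b$ are affine, only the chain is needed, and the bound is (1.2).

Here is a weaker form that does not mention trees.

**Corollary 2.** We have
$$\|D^N_\zeta u(t,x)\|_k\le C\,p_{4N(t-r_N)}(x-z_N)\prod_{i=1}^N\big(1+J(\zeta_i)\big)\prod_{i<N}\ \sum_{j=i+1}^N\frac{e^{-|z_i-z_j|^2/(16NT)}}{(r_j-r_i+|z_i-z_j|^2)^{d/2}}.$$

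**Theorem 3 (sharpness).** Let $u_0\equiv c_0$ be constant, let $\sigma_j=\sigma^{(j)}(c_0)$, and let $k\ge2$.

(a) In case (W), suppose $\sigma_0,\dots,\sigma_N>0$. There is $T_0>0$ such that, for all $t\le T_0$, all $x$ and all pins,
$$\|D^N_\zeta u(t,x)\|_k\asymp\Phi^0(t,x).$$

(b) Let $\Lambda(dx)=|x|^{-\gamma}dx$ with $0<\gamma<\min(2,d)$, or let $\Lambda=\delta_0$ with $\gamma=d=1$. Let $N=2$, allow any drift, and suppose $\sigma_0\sigma_1\sigma_2\neq0$. Put $\delta=r_2-r_1+|z_2-z_1|^2$. For each $L>0$ there is $T_0>0$ such that, whenever $t\le T_0$ and $|x-z_i|^2\le L(t-r_i)$ for $i=1,2$,
$$\|D^2_\zeta u(t,x)\|_k\asymp p_{t-r_2}(x-z_2)\Big[p_{r_2-r_1}(z_2-z_1)+\delta^{-d/2}\min(\delta,t-r_2)^{(2-\gamma)/4}\Big].$$

**Theorem 4 (the product bound forces linearity).** Let $N=2$, with arbitrary $\Lambda$ and $u_0$. Suppose (1.2) holds with $k=2$ for almost every $(\zeta_1,\zeta_2,t,x)$. Then, at every point of $(0,T)\times\mathbb R^d$,
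$$\sigma(u)\sigma''(u)=\sigma(u)b''(u)=0\quad\text{a.s.}$$
In particular, if $\sigma\not\equiv0$, then (1.2) holds for every constant initial datum if and only if $\sigma$ and $b$ are affine.

**Theorem 5 (optimal constant in the linear case).** Let $\sigma(u)=u$, $b=0$, $u_0\ne0$ and $k\ge2$. Let $K_N(t)$ be the least constant such that
$$\|D^N_\zeta u(t,x)\|_k\le K_N(t)\,\|u(\zeta_1)\|_k\,P$$
for all $x$ and all pins. Then
$$\log K_N(t)\asymp N\,h(t/N),$$
uniformly in $N\ge1$ and $t\le T$.

For space-time white noise this gives $\log K_N(t)\asymp\sqrt{Nt}$. In general $Nh(t/N)\to t\kappa(0+)$. Hence the constant written $C_{t,k}$ in [1] must depend on $N$ unless $\mu$ is finite.

**Scope.** For $N=2$ and $u_0=1$ in case (W), the upper bound by $\Phi^0$ is an intermediate step in [5]. To my knowledge, the nonlinear upper bounds are new for $N\ge3$ with any noise, and for $N=2$ with coloured noise or rough data. I also believe Theorems 3–5 are new. I do not prove a matching lower bound for coloured noise when $N\ge3$, and I do not claim that the polynomial factor in $\Phi^d$ is optimal.

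## 3. Preliminaries

For Borel $f\ge0$ on $\mathbb R^d$, set
$$|f|_\Lambda^2=\iint f(y)f(y-y')\,dy\,\Lambda(dy'),\qquad |f|_*=\max\{|f|_\Lambda,\ \kappa(T)^{1/2}|f|_{L^1}\}.$$
When proving the statements about $\Phi^0$ in case (W), we instead take $|f|_*=|f|_\Lambda=|f|_{L^2}$. Either functional is monotone and satisfies Minkowski's inequality. Since $\kappa$ is nonincreasing,
$$|p_{a'}(\cdot-c)|_*^2\le\kappa(a)=|p_a|_\Lambda^2\qquad(a\le T,\ a'\ge a). \tag{3.1}$$

Since $\Lambda\ge0$, we have $\kappa(a/\lambda)\le\lambda^{d/2}\kappa(a)$ for $\lambda\ge1$. We call this property *doubling*. It implies
$$\kappa(w(r,s,t))\asymp\kappa(s-r)+\kappa(t-s). \tag{3.2}$$
Let $\omega(\beta)=\int_0^Te^{-\beta a}\kappa(a)\,da$, which tends to $0$ as $\beta\to\infty$. By (3.2) and the rearrangement inequality, for $\beta\ge0$,
$$\int_r^t\big(e^{-\beta(s-r)}+e^{-\beta(t-s)}\big)\kappa(w(r,s,t))\,ds\le C\min\{\omega(\beta),h(t-r)\}. \tag{3.3}$$

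Given $(r,z)$ and $(t,x)$, put $w_s=w(r,s,t)$ and $\ell_s=z+\frac{s-r}{t-r}(x-z)$. The bridge identity reads
$$p_{t-s}(x-y)\,p_{s-r}(y-z)=p_{t-r}(x-z)\,p_{w_s}(y-\ell_s). \tag{3.4}$$

Define
$$\mathcal I_r(F,G)(t,x)=\int_r^t\!\!\int p_{t-s}(x-y)\big[F(s,y)W(ds,dy)+G(s,y)\,dy\,ds\big],$$
$$\mathcal K_rf(t,x)=\Big(\int_r^t|p_{t-s}(x-\cdot)f(s,\cdot)|_*^2\,ds\Big)^{1/2}.$$
The Burkholder–Davis–Gundy, Minkowski and Cauchy–Schwarz inequalities give
$$\|\mathcal I_r(F,G)\|_k\le C\,\mathcal K_r\|F\|_k+C\sqrt t\,\mathcal K_r\|G\|_k. \tag{3.5}$$
With the $L^2$ choice of $|\cdot|_*$, we use this only for $G=0$.

Let $H(s,\cdot)=p_{s-r}*\nu$ be finite on $(r,T]\times\mathbb R^d$, where $\nu\ge0$ is a measure. By (3.4), (3.1) and Minkowski's inequality,
$$|p_{t-s}(x-\cdot)H(s,\cdot)|_*\le\kappa(w_s)^{1/2}H(t,x).$$
Hence, by (3.3),
$$\mathcal K_r(e^{\beta\cdot}H)(t,x)\le C\min\{\omega(\beta),h(t-r)\}^{1/2}\,e^{\beta t}H(t,x). \tag{3.6}$$
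For large $\beta$, mild equations with Lipschitz coefficients are therefore contractions in the norm $\sup e^{-\beta t}\|\cdot\|_k/H$. This argument is standard; compare [8].

Taking $H=J$ produces $u=p_t*u_0+\mathcal I_0(\sigma(u),b(u))$, with
$$\|u\|_k+\|\sigma(u)\|_k+\|b(u)\|_k\le CJ.$$
By (H), $\sigma^{(j)}(u)$ and $b^{(j)}(u)$ are uniformly bounded in every $L^k$ for $1\le j\le N$.

**The differentiated equations.** Let $\Pi(A)$ be the set of partitions of $A$. The empty set has one partition, with no blocks. For $f\in\{\sigma,b\}$ put
$$[f]_A=\sum_{\pi\in\Pi(A)}f^{(|\pi|)}(u)\prod_{B\in\pi}V_B.$$
Here, with $m=\max A$, we set $V_A(t,x)=0$ for $t\le r_m$, and for $t>r_m$,
$$V_A(t,x)=p_{t-r_m}(x-z_m)\,[\sigma]_{A\setminus\{m\}}(\zeta_m)+\mathcal I_{r_m}([\sigma]_A,[b]_A)(t,x). \tag{3.7}$$
We write $D^N_\zeta u=V_{\{1,\dots,N\}}$.

By induction on $|A|$, (3.7) has a unique solution satisfying, for all $k$,
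$$\|V_A(t,x)\|_k\le C_{\zeta}\,p_{t-r_m}(x-z_m), \tag{3.8}$$
where $C_\zeta$ is allowed to depend on the pins. Indeed, the equation is linear in $V_A$, with bounded coefficients $\sigma'(u)$ and $b'(u)$. In each remaining term of the integrands, one block contains $m$, and the other blocks are bounded in every $L^k$ for times after $r_m$. So (3.6) applies with $\nu=\delta_{z_m}$. We use the predictable versions, jointly measurable in the pins, obtained from Picard iteration.

## 4. A linear estimate

The source terms in (3.7) are not solutions of the heat equation, so (3.6) is too crude for them. We instead fix $(r,z)$ and the terminal point $(t,x)$, and use a weight with polynomial decay around the segment joining them:
$$\psi_a(y)=a^{-d/2}\Big(1+\frac{|y|^2}a\Big)^{-d},\qquad\Psi(s,y)=\frac{\psi_{w_s}(y-\ell_s)}{p_{t-s}(x-y)}\quad(r<s<t).$$

**Lemma 6.** Let $f,g\ge0$ be Borel on $(r,t)\times\mathbb R^d$. Suppose that $f(s,y)/p_{s-r}(y-z)$ is bounded, and that
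$$f(s,y)\le\alpha\,p_{s-r}(y-z)+L\,\mathcal K_r(f+g)(s,y). \tag{4.1}$$
Define $Y$ in either of the following ways.

(i) If $g(s,y)\le\Gamma(s)\Psi(s,y)$, let $Y=\int_r^t\Gamma(s)^2\kappa(w_s)\,ds$.

(ii) In case (W), with $|\cdot|_*=|\cdot|_{L^2}$, let $Y=\mathcal K_rg(t,x)^2$.

Then, with $C=C(d,T,\Lambda,L)$,
$$\mathcal K_rg(t,x)^2\le CY,\qquad\mathcal K_rf(t,x)^2\le C\,h(t)\big[\alpha^2p_{t-r}(x-z)^2+Y\big].$$

*Proof.* **Step 1: propagation of the weight.** We claim that, for $r<a<s<t$,
$$|p_{t-a}(x-\cdot)\Psi(a,\cdot)|_*^2\le C\kappa(w_a), \tag{4.2}$$
$$|p_{s-a}(y-\cdot)\Psi(a,\cdot)|_*^2\le C\kappa(w(r,a,s))\,\Psi(s,y)^2. \tag{4.3}$$
The substitution $\lambda\mapsto1/\lambda$ shows that
$$\psi_a\asymp\int_1^\infty p_{\lambda a}\,\lambda^{-1-d/2}\,d\lambda.$$
Together with (3.1), this gives (4.2).

For (4.3), put $\theta=(t-s)/(t-a)$ and $w''=w(a,s,t)$. Direct computation gives
$$w''+\theta^2w_a=w_s,\qquad \frac1{w_a}+\frac{\theta^2}{w''}=\frac1{w(r,a,s)}.$$
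By (3.4) and completion of the square,
$$\begin{aligned}\frac{p_{t-s}(x-y)p_{s-a}(y-y')}{p_{t-a}(x-y')}\,p_{\lambda w_a}(y'-\ell_a)&=p_{w''}\big(y-\ell_s-\theta(y'-\ell_a)\big)\,p_{\lambda w_a}(y'-\ell_a)\\&=p_{\lambda'w_s}(y-\ell_s)\,p_{w'}(y'-c).\end{aligned}$$
Here $c$ does not depend on $y'$, and
$$\lambda'w_s=w''+\lambda\theta^2w_a,\qquad \frac1{w'}=\frac1{\lambda w_a}+\frac{\theta^2}{w''}.$$
For $\lambda\ge1$ it follows that $1\le\lambda'\le\lambda$ and $w'\ge w(r,a,s)$.

Let $R=|y-\ell_s|^2/w_s$. Since $\lambda'^{-d/2}e^{-R/(4\lambda')}\le C(\lambda'+R)^{-d/2}$, we have
$$p_{\lambda'w_s}(y-\ell_s)\le Cw_s^{-d/2}(1+R)^{-d/2}e^{-R/(4\lambda)}.$$
Also
$$\int_1^\infty e^{-R/(4\lambda)}\lambda^{-1-d/2}\,d\lambda\le C(1+R)^{-d/2}.$$
Minkowski's inequality in $\lambda$ and (3.1) now give (4.3).

**Step 2: a scalar inequality.** Write $\bar\alpha=\alpha\,p_{t-r}(x-z)$. We may assume $Y<\infty$. We construct integrable functions $F,G\ge0$ on $(r,t)$ such that
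$$\int G=Y,\qquad\mathcal K_rg(t,x)^2\le C\int G,\qquad\mathcal K_rf(t,x)^2\le C\int F, \tag{4.4}$$
$$F(s)\le C\bar\alpha^2\kappa(w_s)+C\int_r^s(F+G)(a)\,\kappa(w(a,s,t))\,da. \tag{4.5}$$

In case (i), let $M(s)=\operatorname{ess\,sup}_yf(s,y)/\Psi(s,y)$. By (3.4),
$$p_{s-r}(y-z)\le Cp_{t-r}(x-z)\Psi(s,y),$$
so $M$ is bounded. Take $F(s)=M(s)^2\kappa(w_s)$ and $G(s)=\Gamma(s)^2\kappa(w_s)$. Then (4.2) gives (4.4). By (4.1) and (4.3),
$$M(s)^2\le C\bar\alpha^2+C\int_r^s(M^2+\Gamma^2)(a)\,\kappa(w(r,a,s))\,da.$$
So (4.5) follows from
$$\kappa(w(r,a,s))\,\kappa(w_s)\le C\,\kappa(w_a)\,\kappa(w(a,s,t)), \tag{4.6}$$
an analogue of the 3G inequality of potential theory.

To prove (4.6), use (3.2) and expand
$$[\kappa(a-r)+\kappa(s-a)]\,[\kappa(s-r)+\kappa(t-s)].$$
Since $\kappa(s-r)\le\min\{\kappa(a-r),\kappa(s-a)\}$, three of the four terms are at most $\kappa(a-r)[\kappa(s-a)+\kappa(t-s)]$. The fourth satisfies
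$$\kappa(s-a)\kappa(t-s)\le\kappa\big(\tfrac{t-a}2\big)[\kappa(s-a)+\kappa(t-s)].$$
Doubling and (3.2) give (4.6).

In case (ii), which is essentially the argument of [5], take
$$F(s)=\int p_{t-s}(x-y)^2f(s,y)^2\,dy,$$
and define $G$ from $g$ in the same way. Then (4.4) is immediate, and $F$ is integrable by (3.4). To get (4.5), square (4.1), integrate against $p_{t-s}(x-y)^2\,dy$, and use
$$\int p_{t-s}(x-y)^2p_{s-a}(y-y')^2\,dy=p_{t-a}(x-y')^2\,\kappa(w(a,s,t)).$$

**Step 3: absorption.** Multiply (4.5) by $e^{-\beta s}$ and integrate. By (3.3),
$$\int e^{-\beta s}F\le Ch(t)(\bar\alpha^2+Y)+C\omega(\beta)\int e^{-\beta s}F.$$
Choose $\beta$ with $C\omega(\beta)\le\frac12$, and apply (4.4). ∎

## 5. Proofs of Theorem 1 and Corollary 2

Write $\Phi_A=\Phi_A^q$, where either $q=d$, or $q=0$ in case (W). Set
$$g_A=\sum_{\pi\in\Pi(A),\,|\pi|\ge2}\ \prod_{B\in\pi}\Phi_B,\qquad\alpha_A=\sum_{\pi\in\Pi(A\setminus\{m\})}\ \prod_{B\in\pi}\Phi_B(\zeta_m),$$
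except that $\alpha_{\{m\}}=J(\zeta_m)$. Define $w_s$, $\ell_s$ and $\Psi$ using $(r,z)=\zeta_m$.

**Lemma 7.** (i) If $q=d$, there is a function $\Gamma$ with $g_A(s,y)\le\Gamma(s)\Psi(s,y)$ and
$$\alpha_A^2\,p_{t-r_m}(x-z_m)^2+\int_{r_m}^t\Gamma(s)^2\kappa(w_s)\,ds\le C\,\Phi_A(t,x)^2.$$

(ii) In case (W), with $q=0$,
$$\alpha_A^2\,p_{t-r_m}(x-z_m)^2+\mathcal K_{r_m}g_A(t,x)^2\asymp\Phi_A(t,x)^2.$$

*Proof.* Split (2.1) according to the child of the root.

*The child is a pin.* It must be $m$. The branches below it are trees $\tau_B$, rooted at $\zeta_m$, on the blocks of a partition of $A\setminus\{m\}$. We have
$$\rho=p_{t-r_m}(x-z_m)\prod_B\rho_B,\qquad n(\tau)=\sum_Bn(\tau_B),\qquad\mathcal E=\sum_BS_B\ge\sum_B\mathcal E_B.$$
These trees therefore contribute at least $c\,\alpha_A^2p_{t-r_m}(x-z_m)^2$. When $q=0$, their contribution is comparable to this quantity.

*The child is a free vertex $(s,y)$.* The branches are trees $\tau_B$, rooted at $(s,y)$, on the blocks of a partition of $A$ with at least two blocks. Now $n(\tau)=1+\sum_Bn(\tau_B)$.

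We first claim that, as a function of the root position,
$$S_B(y)=\text{const}+\frac{|y-c_B|^2}{2R_B},\qquad\frac{s-r_{\max B}}{|B|}\le R_B\le s-r_{\max B}. \tag{5.1}$$
If the child of the root of $\tau_B$ is a pin, then $R_B=s-r_{\max B}$. If it is a free vertex at time $s'$, with branches on blocks $B'$, then
$$R_B=s-s'+\Big(\sum_{B'}R_{B'}^{-1}\Big)^{-1}.$$
By induction the sum lies between $1/(s'-r_{\max B})$ and $|B|/(s'-r_{\max B})$. This proves (5.1).

Put $1/\bar w=1/(t-s)+\sum_B1/R_B$. By (5.1), $w_s/N\le\bar w\le w_s$. Completing the square gives, for some $c\in\mathbb R^d$,
$$p_{t-s}(x-y)\prod_B\rho_B(y)=\rho\,p_{\bar w}(y-c), \tag{5.2}$$
$$\frac{|x-y|^2}{2(t-s)}+\sum_BS_B(y)=S+\frac{|y-c|^2}{2\bar w}.$$
Subtract $|x-z_m|^2/(2(t-r_m))$ from the second identity. Comparing exponents in (3.4) for the block containing $m$, we obtain
$$\frac{|y-\ell_s|^2}{2w_s}+\sum_B\mathcal E_B(y)\le\mathcal E+\frac{|y-c|^2}{2\bar w}. \tag{5.3}$$

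In case (ii), the squared $L^2$ norm of (5.2) is $\rho^2\kappa(\bar w)\asymp\rho^2\kappa(w_s)$. Insert the remaining weights of (2.1), integrate over the free times and sum over trees. This proves (ii).

In case (i), (5.2) and (5.3) give
$$\begin{aligned}&\Big(1+\frac{|y-\ell_s|^2}{2w_s}\Big)^dp_{t-s}(x-y)\prod_B\rho_B(y)\big(1+\mathcal E_B(y)\big)^{d\,n(\tau_B)}\\&\qquad\le\rho\,p_{\bar w}(y-c)\Big(1+\mathcal E+\frac{|y-c|^2}{2\bar w}\Big)^{d\,n(\tau)}\le C\rho\,(1+\mathcal E)^{d\,n(\tau)}w_s^{-d/2}.\end{aligned}$$
In other words,
$$\prod_B\rho_B(y)\big(1+\mathcal E_B(y)\big)^{d\,n(\tau_B)}\le C\rho\,(1+\mathcal E)^{d\,n(\tau)}\,\Psi(s,y).$$
The function $\Psi$ does not depend on the tree or on the other free times. Square the inequality, insert the weights of the branches, integrate over their free times, and sum over trees. The result is $g_A(s,y)^2\le\Gamma(s)^2\Psi(s,y)^2$, where $\int\Gamma(s)^2\kappa(w_s)\,ds$ is a constant times the contribution of these trees to (2.1). ∎

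**Proof of Theorem 1.** We show by induction on $|A|$, for all $k\ge2$ simultaneously, that
$$\|V_A\|_k\le C\Phi_A,\qquad\mathcal K_{r_m}g_A\le C\Phi_A,\qquad\mathcal K_{r_m}\|V_A\|_k\le Ch(t)^{1/2}\Phi_A. \tag{5.4}$$
Let $f=\|V_A\|_k$. Apply (3.5) to (3.7), and use Hölder's inequality and the induction hypothesis. This gives
$$f(s,y)\le C\alpha_A\,p_{s-r_m}(y-z_m)+C\,\mathcal K_{r_m}(f+g_A)(s,y). \tag{5.5}$$
By (3.8), Lemma 6 applies. Its constant does not involve $C_\zeta$. Together with Lemma 7, it gives the last two bounds in (5.4). Evaluating (5.5) at $(t,x)$ then gives the first.

If $\sigma$ and $b$ are affine, only partitions with at most one block contribute to (3.7). For $|A|\ge2$, (3.6) then gives
$$\|V_A(t,x)\|_k\le Cp_{t-r_m}(x-z_m)\,\|V_{A\setminus\{m\}}(\zeta_m)\|_k.$$
Iterating yields (1.2). ∎

**Proof of Corollary 2.** We bound $\Phi^d$ by the stated right-hand side. Fix a tree and admissible times.

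For $i<N$, take the nearest ancestor of $i$ that is a pin $j>i$ or has such a pin as a descendant. Choose one such pin $j(i)$, and let $r_i+a_i$ be the time of this ancestor. Put $a_N=t-r_N$ and $z_{j(N)}=x$.

The Brownian increment from that ancestor to $i$ is independent of the positions of the ancestor and of all later pins. So, given the later pins, each coordinate of the position of $i$ has variance at least $a_i$. Hence
$$\rho^\circ\le\prod_i(2\pi a_i)^{-d/2}.$$
The path from $i$ to $j(i)$ has total duration at most $2a_i$. By Cauchy–Schwarz, $S\ge|z_i-z_{j(i)}|^2/(4a_i)$ for every $i$. Therefore
$$\rho\,(1+\mathcal E)^{d\,n(\tau)}\le C\rho^\circ e^{-S/2}\le C\prod_{i=1}^Np_{4Na_i}(z_i-z_{j(i)}).$$
For $i<N$ we have $r_{j(i)}-r_i\le a_i\le T$, and for $a\le T$,
$$p_{4Na}(y)\le C(a+|y|^2)^{-d/2}e^{-|y|^2/(16NT)}.$$
The resulting bound does not depend on $\mathbf s$. Finally, integrate the $\kappa$ weights in (2.1), children before parents. By (3.3), this gives at most $(Ch(T))^{n(\tau)}$. ∎

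## 6. Identification with the Malliavin derivative

Extend $D^n_\zeta u$ symmetrically to pins with distinct times. Let $g$ be bounded and Borel on $(0,T]\times\mathbb R^d$, and zero for $s\le s_0$, where $s_0>0$. Let $u^\varepsilon$ solve (1.1) with $\dot W$ replaced by $\dot W+\varepsilon g$. Put
$$U_n(t,x)=\int D^n_\zeta u(t,x)\prod_{i=1}^ng(\zeta_i)\,d\zeta.$$

**Proposition 8.** At every point $(t,x)$, and in every $L^k$,
$$u^\varepsilon=u+\sum_{n=1}^N\frac{\varepsilon^n}{n!}U_n+o(\varepsilon^N).$$
Suppose also that $u(t,x)\in\mathbb D^{N,2}$ and $g(s,\cdot)=\varphi(s,\cdot)*\Lambda$ with $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$. Then
$$U_N(t,x)=\langle D^Nu(t,x),\varphi^{\otimes N}\rangle.$$

The second statement identifies the kernel in the sense used in [1]. The first characterizes it almost everywhere, even for rough data where membership in $\mathbb D^{N,2}$ is not assumed.

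*Proof.* Call a function *tame* if it vanishes for $s\le s_0$ and is $O(e^{\eta|y|^2})$, uniformly in $s$, for every $\eta>0$. The function $J1_{\{s>s_0\}}$ is tame.

The kernels in Corollary 2 are integrable in space-time and have Gaussian tails. Integrating successively in $\zeta_1,\zeta_2,\dots$ shows that $\int\Phi^d_A\prod_i|g(\zeta_i)|\,d\zeta$ is tame. Hence $\|U_n\|_k$ is tame. By (5.4), the stochastic Fubini theorem applies to (3.7), and gives
$$U_n=\mathcal I_0\big(\{\sigma\}_n,\ \{b\}_n+ng\{\sigma\}_{n-1}\big),\qquad\{f\}_n=\sum_{\pi\in\Pi(\{1,\dots,n\})}f^{(|\pi|)}(u)\prod_{B\in\pi}U_{|B|}.$$

Let $\tilde u^\varepsilon=u+\sum_{n=1}^N\varepsilon^nU_n/n!$. By Faà di Bruno's formula, $\{f\}_n$ is the $n$-th derivative of $f(\tilde u^\varepsilon)$ at $\varepsilon=0$. Taylor's theorem therefore gives
$$\tilde u^\varepsilon=p_t*u_0+\mathcal I_0\big(\sigma(\tilde u^\varepsilon)+\varepsilon^NR_1^\varepsilon,\ \ b(\tilde u^\varepsilon)+\varepsilon g\,\sigma(\tilde u^\varepsilon)+\varepsilon^NR_2^\varepsilon\big).$$
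The remainders vanish for $s\le s_0$ and tend to $0$ almost surely at each point. For $|\varepsilon|\le1$ they are bounded by a fixed polynomial in $|u|,|U_1|,\dots,|U_N|$. Thus $\varrho_\varepsilon=\|R_1^\varepsilon\|_k+\|R_2^\varepsilon\|_k$ tends to $0$ pointwise and is dominated by a tame function.

The function $e_\varepsilon=|\varepsilon|^{-N}\|u^\varepsilon-\tilde u^\varepsilon\|_k$ is tame and satisfies
$$e_\varepsilon\le C\,\mathcal K_0(e_\varepsilon+\varrho_\varepsilon).$$
Take $H(s,\cdot)=p_s*e^{\eta|\cdot|^2}\ge e^{\eta|\cdot|^2}$, with $\eta<1/(2T)$. By (3.6), $e_\varepsilon\le CH$ uniformly in $\varepsilon$. Along any sequence $\varepsilon\to0$, dominated convergence shows that $\bar e=\limsup e_\varepsilon$ satisfies $\bar e\le C\mathcal K_0\bar e$. By (3.6) again, $\bar e=0$.

When $g=\varphi*\Lambda$, uniqueness shows that $u^\varepsilon$ is the Cameron–Martin shift of $u$ by $\varepsilon\varphi$. Let $M(\chi)=\exp(W(\chi)-\frac12\mathbb EW(\chi)^2)$. Then
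$$\mathbb E[u^\varepsilon M(\chi)]=\mathbb E[u\,M(\chi+\varepsilon\varphi)].$$
Comparing the coefficients of $\varepsilon^N$ gives
$$\mathbb E[U_NM(\chi)]=\mathbb E\big[\langle D^Nu,\varphi^{\otimes N}\rangle M(\chi)\big].$$
The variables $M(\chi)$ are total in the $L^2$ space of the noise, which proves the second statement. ∎

## 7. Proof of Theorem 3

Here $J$ is a positive constant. Define explicit Wiener polynomials recursively by
$$X_A(t,x)=p_{t-r_m}(x-z_m)\sum_{\pi\in\Pi(A\setminus\{m\})}\sigma_{|\pi|}\prod_{B\in\pi}X_B(\zeta_m)+\mathcal I_{r_m}\Big(\sum_{\pi\in\Pi(A),\,|\pi|\ge2}\sigma_{|\pi|}\prod_{B\in\pi}X_B,\ 0\Big)(t,x).$$
Take $q=0$ in part (a) and $q=d$ in part (b). We claim that, for every $k$,
$$\|V_A-X_A\|_k\le o(1)\,\Phi_A^q, \tag{7.1}$$
where $o(1)\to0$ as $T_0\to0$, uniformly over $t\le T_0$, $x$ and the pins.

By (3.5) and (3.6), $u\to c_0$ uniformly in every $L^k$ as $t\to0$. Hence $\|\sigma^{(j)}(u)-\sigma_j\|_k=o(1)$ for $0\le j\le N$. Argue by induction on $|A|$, and subtract the equation for $X_A$ from (3.7). By Hölder's inequality and (3.5), the terms of the difference have the following $L^k$ bounds:

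* the boundary terms differ by at most $o(1)\,\alpha_Ap_{t-r_m}(x-z_m)$;
* the stochastic integrals over partitions with $|\pi|\ge2$ differ by at most $o(1)\,\mathcal K_{r_m}g_A$;
* the term $\mathcal I_{r_m}(\sigma'(u)V_A,0)$ is at most $C\mathcal K_{r_m}\|V_A\|_k$;
* the drift, if present, is at most $C\sqrt t\,\mathcal K_{r_m}(\|V_A\|_k+g_A)$.

Each is $o(1)\Phi_A^q$, by Lemma 7 and (5.4). This proves (7.1).

**Part (a).** Let $\mathcal C$ be the cone of finite sums of multiple Wiener–Itô integrals with nonnegative kernels. By the product formula, $\mathcal C$ is closed under multiplication. Itô integration also preserves nonnegativity of the kernels. Since all $\sigma_j>0$, every $X_A(t,x)$ lies in $\mathcal C$.

For $F,G\in\mathcal C$, orthogonality of the chaoses gives $\mathbb E[FG]\ge\mathbb EF\,\mathbb EG\ge0$. Consequently
$$\mathbb E\Big(\sum_\pi\sigma_{|\pi|}\prod_{B\in\pi}X_B\Big)^2\ge\sum_\pi\sigma_{|\pi|}^2\prod_{B\in\pi}\mathbb EX_B^2.$$
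The Itô isometry, induction on $|A|$ and Lemma 7(ii) now give
$$\mathbb EX_A(t,x)^2\ge c\big[\alpha_A^2p_{t-r_m}(x-z_m)^2+\mathcal K_{r_m}g_A(t,x)^2\big]\ge c'\,\Phi_A^0(t,x)^2.$$
By (7.1), $\|V_A\|_k\ge\|V_A\|_2\ge c''\Phi_A^0$ for small $T_0$. The upper bound is Theorem 1.

**Part (b).** There are two admissible trees: the chain, and a fork with one free vertex at time $s$. Define $w_s,\ell_s$ from $\zeta_2$ and $(t,x)$, and put $a_s=s-r_1+w_s$. For the fork, (3.4) gives
$$\rho=p_{t-r_2}(x-z_2)\,p_{a_s}(\ell_s-z_1),\qquad\mathcal E=\frac{|\ell_s-z_1|^2}{2a_s}.$$
The variable $X_{\{1,2\}}$ is Gaussian. Its mean is $\sigma_0\sigma_1P$, and by (5.2) its variance is $\sigma_0^4\sigma_2^2\int\rho^2\kappa(\bar w)\,ds$. Hence $\|X_{\{1,2\}}\|_2\asymp\Phi^0$.

Put $\theta=\min(\delta,t-r_2)$. By (7.1) and Theorem 1, it suffices to prove, for both $q=0$ and $q=d$, that
$$\int_{r_2}^tp_{a_s}(\ell_s-z_1)^2(1+\mathcal E)^{2q}\kappa(w_s)\,ds\asymp\delta^{-d}\theta^{1-\gamma/2}. \tag{7.2}$$
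Here $\kappa$ is a constant multiple of $a\mapsto a^{-\gamma/2}$. Write $a=s-r_2$. The hypothesis gives
$$|\ell_s-z_2|^2\le La,\qquad\delta\le(1+4L)(t-r_1).$$

For the upper bound, note that
$$p_{a_s}(\ell_s-z_1)(1+\mathcal E)^d\le C(a_s+|\ell_s-z_1|^2)^{-d/2}\le C(a+\delta)^{-d/2}.$$
By (3.2) and rearrangement, the integral in (7.2) is at most
$$C\int_0^{t-r_2}a^{-\gamma/2}(a+\delta)^{-d}\,da\le C\delta^{-d}\theta^{1-\gamma/2},$$
because $\gamma<2$ and $d+\gamma/2>1$.

For the lower bound, restrict to $a\in[\theta/2,\theta]$. There $a_s\asymp\delta$, $|\ell_s-z_1|^2\le C\delta$ and $\kappa(w_s)\ge\kappa(\theta)$. This proves (7.2). ∎

## 8. Proof of Theorem 4

First, $u$ is continuous in every $L^k$ at positive times. Indeed, for $0<a<s$,
$$u(s,\cdot)=p_{s-a}*u(a,\cdot)+\mathcal I_a(\sigma(u),b(u))(s,\cdot).$$
The first term is $L^k$-continuous. By (3.6), the second has norm at most $Ch(s-a)^{1/2}J$, which is small when $a$ is close to $s$.

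Write $V_i=V_{\{i\}}$ and $V_{12}=V_{\{1,2\}}$. Put
$$Q=\mathcal I_{r_2}\big(\sigma''(u)V_1V_2,\ b''(u)V_1V_2\big)(t,x).$$
By (3.7),
$$Q=V_{12}(t,x)-p_{t-r_2}(x-z_2)\,\sigma'(u(\zeta_2))V_1(\zeta_2)-\mathcal I_{r_2}\big(\sigma'(u)V_{12},\,b'(u)V_{12}\big)(t,x).$$
So (1.2), (3.6) and the bound on $V_1$ imply
$$\|Q\|_2\le CJ(\zeta_1)P\quad\text{for almost every }(\zeta_1,\zeta_2,t,x). \tag{8.1}$$

Fix $(r,z)\in(0,T)\times\mathbb R^d$. For $f\in\{\sigma,b\}$, set $\xi_f=(\sigma^2f'')(u(r,z))$. For small $\varepsilon$, consider the configurations with
$$r<r_1<r_2<r+\varepsilon,\qquad r+2\varepsilon<t<r+3\varepsilon,$$
$$x,z_1,z_2\in B(z,\sqrt\varepsilon),\qquad|z_1-z_2|>\tfrac12\sqrt\varepsilon.$$
For $r_2<s<t$, write
$$\phi(s,y):=p_{t-s}(x-y)\,p_{s-r_1}(y-z_1)\,p_{s-r_2}(y-z_2)=\rho_s\,p_{\bar w_s}(y-c_s).$$
Here $\bar w_s\le3\varepsilon$, and $c_s$ is a convex combination of $x,z_1,z_2$. Put
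$$I_1=\int_{r_2}^t\rho_s\,ds,\qquad I_2=\Big(\int_{r_2}^t\rho_s^2\,\kappa(\bar w_s)\,ds\Big)^{1/2}.$$
By Cauchy–Schwarz, $I_1\le C\sqrt\varepsilon\,I_2$.

For fixed $\varepsilon$, $I_1$ is bounded below by a positive constant on these configurations, whereas $J(\zeta_1)P\to0$ uniformly as $r_2-r_1\to0$. By (8.1), for each $\varepsilon$ we can therefore choose a configuration with
$$\|Q\|_2\le\varepsilon I_1. \tag{8.2}$$

Now let $\varepsilon\to0$. By (3.6) and (3.7), uniformly in $s\in(r_2,t)$ and $y$, and in every $L^k$,
$$\frac{V_i(s,y)}{p_{s-r_i}(y-z_i)}=\sigma(u(\zeta_i))+O\big(h(3\varepsilon)^{1/2}\big)=\sigma(u(r,z))+o(1).$$
Also, $f''(u(s,y))$ is bounded in every $L^k$, and it converges to $f''(u(r,z))$ uniformly on $|y-z|\le\varepsilon^{1/4}$. Outside that ball, $p_{\bar w_s}(y-c_s)\le o(1)\,p_{2\bar w_s}(y-c_s)$. Hence, for all $s$ and $y$,
$$\big\|p_{t-s}(x-y)\big(f''(u)V_1V_2\big)(s,y)-\xi_f\,\phi(s,y)\big\|_2\le o(1)\,\rho_s\,p_{2\bar w_s}(y-c_s).$$

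It follows that, in $L^2$, the stochastic part of $Q$ is $\xi_\sigma W(\phi)+o(I_2)$ and the drift part is $\xi_bI_1+o(I_1)$. The variable $W(\phi)$ is independent of $\mathcal F_r$ and has variance $I_2^2$. Since $I_1=o(I_2)$, we get
$$\|Q\|_2=\big(\|\xi_\sigma\|_2+o(1)\big)I_2,\qquad\big\|\mathbb E[Q\mid\mathcal F_r]\big\|_2=\big(\|\xi_b\|_2+o(1)\big)I_1.$$
By (8.2), $\xi_\sigma=\xi_b=0$ almost surely. This is the first assertion.

For $u_0\equiv c_0$, letting $r\to0$ gives $(\sigma\sigma'')(c_0)=(\sigma b'')(c_0)=0$. Suppose this holds for all $c_0$. Then $\sigma''$ vanishes on $\{\sigma\ne0\}$ and on the interior of $\{\sigma=0\}$, hence everywhere by continuity. A nonzero affine $\sigma$ has at most one zero, so $b''\equiv0$ as well. The converse is part of Theorem 1. ∎

## 9. Proof of Theorem 5

Let $Z(r,z;\cdot)$ be the Green's function, which solves $Z=p_{\cdot-r}(\cdot-z)+\mathcal I_r(Z,0)$. Set $\zeta_{N+1}=(r_{N+1},z_{N+1})=(t,x)$. Uniqueness in (3.7) gives
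$$D^N_\zeta u(t,x)=u(\zeta_1)\prod_{i=1}^NZ(\zeta_i;\zeta_{i+1}).$$
The factors depend on the noise in disjoint time intervals, so they are independent.

The chaos kernels of $Z(r,z;t,x)/p_{t-r}(x-z)$ are the finite-dimensional densities of the Brownian bridge. Translating time, and translating space at time $s$ by $\ell_s$, preserves the law of the noise. So this ratio has the law of $Y_{t-r}$, where $Y_a=Z(0,0;a,0)/p_a(0)$. These factorization and shear arguments are standard; see [9] for the white-noise Green's function. They give
$$\|D^N_\zeta u(t,x)\|_k=\|u(\zeta_1)\|_k\,P\prod_{i=1}^N\|Y_{r_{i+1}-r_i}\|_k. \tag{9.1}$$

We claim that $\log\|Y_a\|_k\asymp h(a)$ for $0<a\le T$. The chaoses of orders 0 and 1 give
$$\mathbb EY_a^2\ge1+\int_0^a\kappa(w(0,s,a))\,ds\ge1+h(a).$$
This proves the lower bound, since $h(a)\le h(T)$.

For the upper bound, we have $\mathbb EY_a=1$, and $\|Y_a-1\|_k^2\le Ch(a)$ by (3.6). The inequality
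$$|1+y|^k\le1+ky+C_k(y^2+|y|^k)$$
then gives $\mathbb E|Y_a|^k\le1+Ch(a)$. This proves the claim.

Since $u_0\ne0$, the function $\mathbb Eu(r_1,\cdot)=p_{r_1}*u_0$ is not identically zero. Hence (9.1) yields
$$\log K_N(t)\asymp\sup\Big\{\sum_{i=1}^Nh(a_i):\ a_i>0,\ \sum_ia_i<t\Big\}=N\,h(t/N),$$
because $h$ is continuous, increasing and concave. ∎

## References

[1] S. Kuzgun, D. Nualart, *Feynman–Kac formula for iterated derivatives of the parabolic Anderson model*, arXiv:2005.13676.

[2] D. Nualart, P. Xia, G. Zheng, *Quantitative central limit theorems for the parabolic Anderson model driven by colored noises*, arXiv:2109.03875.

[3] J. Huang, D. Nualart, L. Viitasaari, *A central limit theorem for the stochastic heat equation*, Stochastic Process. Appl. 130 (2020).

[4] L. Chen, D. Khoshnevisan, D. Nualart, F. Pu, *Spatial ergodicity for SPDEs via Poincaré-type inequalities*, Electron. J. Probab. 26 (2021).

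[5] S. Kuzgun, D. Nualart, *Convergence of densities of spatial averages of stochastic heat equation*, arXiv:2108.09531.

[6] R. M. Balan, M. Salins, *Gaussian fluctuations for the nonlinear stochastic heat equation with drift*, arXiv:2512.12119.

[7] K. Dareiotis, T. Holland, K. Lê, *Regularisation by multiplicative noise for reaction-diffusion equations*, arXiv:2409.11130.

[8] L. Chen, J. Huang, *Comparison principle for stochastic heat equation on $\mathbb R^d$*, Ann. Probab. 47 (2019).

[9] T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.
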